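\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate{label={\normalfont(\arabic*)}}
\newcommand{\form}[1]{\langle #1 \rangle}
\newcommand{\pfister}[1]{\langle\!\langle #1 \rangle\!\rangle}
\newcommand{\witti}[2]{\mathfrak{i}_{#1}(#2)}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ol}[1]{\overline{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Scully's theorem on totally singular forms]{A short proof of Scully's theorem on totally singular forms of prime degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

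\begin{abstract}
An anisotropic totally singular quadratic form $\phi$ becomes isotropic over the function field of its quadric. Scully proved that the remaining anisotropic kernel is divisible by a quasi-Pfister form whose dimension is at least the first higher isotropy index of $\phi$, and deduced the totally singular case of Hoffmann's conjecture. We give a short, self-contained proof of this theorem and of its version for forms of degree $p$ in characteristic $p$. After extracting $p$-th roots, an isotropic vector becomes a polynomial identity, and differentiating this identity produces a similarity factor of the anisotropic kernel. No incompressibility, ruledness or representation theorem is needed.
\end{abstract}

\maketitle

\section{Introduction} \label{Introduction}

Let $\phi$ be an anisotropic quadratic form of dimension $\geq 2$ over a field $F$, and let $F(\phi)$ be the function field of the projective quadric $\{\phi=0\}$. Over this field $\phi$ acquires a zero. The maximal dimension of a totally isotropic subspace of $\phi_{F(\phi)}$ is the \emph{first higher isotropy index} $\witti{1}{\phi}$, and the anisotropic kernel of $\phi_{F(\phi)}$ is denoted by $\phi_1$. The following statement, now a theorem, determines the values that $\witti{1}{\phi}$ can take in a given dimension.

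\begin{conjecture}[Hoffmann] \label{ConjHoffmann}
There is an integer $s \geq 0$ such that $\witti{1}{\phi} \leq 2^s < \dim \phi$ and $\dim \phi \equiv \witti{1}{\phi} \pmod{2^s}$.
\end{conjecture}

In characteristic $\neq 2$, this was proved by Karpenko \cite{Kar03} by means of Steenrod operations on Chow groups. In characteristic $2$, Scully \cite{Scu16} treated the \emph{totally singular} forms, which are those of the shape $\sum a_iX_i^2$. Primozic \cite{Pri20} then treated the nonsingular forms, and Karpenko \cite{Kar22} all the remaining ones.

Scully obtained his case from a theorem on the structure of $\phi_1$. It applies more generally to \emph{quasilinear $p$-forms}, that is, to forms $\sum a_iX_i^p$ in characteristic $p>0$ (the terminology is recalled in \S\ref{Basicnotions}).

\begin{theorem}[{Scully, \cite[Thms. 1.5 and 5.1]{Scu16}}] \label{Maintheorem}
Let $F$ be a field of characteristic $p>0$, let $\phi$ be an anisotropic quasilinear $p$-form over $F$ with $\dim \phi \geq 2$, and put $s = \lceil \log_p \witti{1}{\phi} \rceil$. If $p>2$, assume that $\phi$ is not a quasi-Pfister $p$-neighbour. Then some $s$-fold quasi-Pfister $p$-form over $F(\phi)$ divides $\phi_1$.
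\end{theorem}

\begin{corollary}[{\cite[Thm. 1.3]{Scu16}}]
Conjecture \ref{ConjHoffmann} holds for totally singular forms.
\end{corollary}

\begin{proof}
With $s$ as in the theorem, $2^s$ is at least $\witti{1}{\phi}$ and divides the positive integer $\dim \phi_1 = \dim \phi - \witti{1}{\phi} < \dim \phi$.
\end{proof}

The proof of Theorem \ref{Maintheorem} in \cite{Scu16} rests on the incompressibility and ruledness theorems for quasilinear hypersurfaces, due to Totaro \cite{Tot08} for $p=2$ and to Scully \cite{Scu13} in general, and on Hoffmann's version of the Cassels--Pfister representation theorem \cite{Hof04}. From these it constructs $\witti{1}{\phi}$ similarity factors of $\phi_1$, whose independence is obtained by minimising a sum of degrees of polynomials. Developing the same ideas, Scully later proved a structure theorem for pairs of quasilinear quadratic forms by purely algebraic means \cite[Thm. 6.6]{Scu20}. It contains the case $p=2$ of Theorem \ref{Maintheorem}. Further extensions of the numerical statement are given in \cite{Scu24}.

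The purpose of this note is to prove Theorem \ref{Maintheorem} directly from the definitions. The idea is as follows. Write $\phi = \form{1,a_1,\dots,a_n}$, let $\alpha_i = \sqrt[p]{a_i}$ and $\alpha_0 = 1$, and put $\ell = 1 + \alpha_1T_1 + \dots + \alpha_nT_n$. An isotropic vector of $\phi_{F(\phi)}$ gives a polynomial identity
\[
\sum_i \alpha_ih_i = \ell g
\]
in which the $h_i$ have coefficients in $F$. Differentiating with respect to $T_j$ gives
\[
\sum_i \alpha_i \frac{\partial h_i}{\partial T_j} \equiv \alpha_j g \pmod{\ell}.
\]
So, modulo $\ell$, multiplication by $g$ preserves the $F(\phi)$-span of the $\alpha_i$. This says that the residue of $g^p$, if nonzero, is a similarity factor of $\phi_1$. When $p=2$, \emph{any} basis of the isotropic subspace gives independent similarity factors, simply because $\ell^2=0$ is the equation of the quadric. No minimal choice has to be made. When $p>2$, higher derivatives show that a dependence can occur only for a quasi-Pfister $p$-neighbour.

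The plan of exhibiting $\witti{1}{\phi}$ independent similarity factors is Scully's, as is the idea of recognising the exceptional case by closure under multiplication (cf. \cite[\S\S 2.6, 5]{Scu16}). The link between subfields, quasi-Pfister $p$-forms and similarity factors is taken from Hoffmann \cite{Hof04}; we reprove the little that is needed. Derivations are a standard tool in characteristic $p$, and Schr\"oer \cite[\S 3]{Sch10} uses derivations of the ground field to study the regularity of the same hypersurfaces. The contribution of this note is the construction of the similarity factors by differentiation (Lemma \ref{LemDerivative}), which to our knowledge is new.

Section \ref{Preliminaries} restates the problem in terms of $p$-th roots, and Section \ref{Proof} proves the theorem. In Section \ref{Application}, which is not needed for that proof, we observe that the same argument gives the structure theorem of \cite{Scu20}.

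\medskip
\noindent\textbf{Notation and Terminology.} From now on, $F$ is a field of characteristic $p>0$, and \emph{form} means quasilinear $p$-form. References to \cite{Scu16} use the numbering of the 2014 preprint.

\section{Quasilinear $p$-forms and their function fields} \label{Preliminaries}

The material of this section is standard (cf. \cite{Hof04}), but we include all proofs.

\subsection{Basic notions} \label{Basicnotions}
We write $\form{a_1,\dots,a_n}$ for the form $\sum a_iX_i^p$ on $F^n$. A form $\phi$ is additive, so its zeros make up a subspace. The dimension of this subspace is the \emph{isotropy index} $\witti{0}{\phi}$, and the form induced on the quotient by it is the \emph{anisotropic kernel} $\phi_\an$. The form is \emph{anisotropic} if $\witti{0}{\phi}=0$. In that case, if $\dim \phi \geq 2$, we let $F(\phi)$ be the function field of the projective hypersurface $\{\phi = 0\}$, and set
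\[
\witti{1}{\phi} = \witti{0}{\phi_{F(\phi)}}, \qquad \phi_1 = (\phi_{F(\phi)})_\an.
\]

A \emph{subform} of $\phi$ is a form isomorphic to the restriction of $\phi$ to a subspace. Two forms are \emph{similar} if they are isomorphic up to a nonzero scalar factor. The tensor product is determined by $(\pi \otimes \tau)(v \otimes w) = \pi(v)\tau(w)$, and $\pi$ \emph{divides} $\phi$ if $\phi \simeq \pi \otimes \tau$ for some $\tau$. A \emph{$t$-fold quasi-Pfister $p$-form} is a form isomorphic to
\[
\pfister{b_1,\dots,b_t} = \bigotimes_{i=1}^t \form{1,b_i,\dots,b_i^{p-1}},
\]
the empty product being $\form{1}$. Finally, $\phi$ is a \emph{quasi-Pfister $p$-neighbour} if it is similar to a subform of a quasi-Pfister $p$-form of dimension less than $p \dim \phi$.

\subsection{Quasi-Pfister $p$-forms and subfields} \label{Subfields}
Let $L/K$ be a finite extension of fields of characteristic $p$ with $L^p \subseteq K$. On any nonzero $K$-subspace $U \subseteq L$, the map $u \mapsto u^p$ is an anisotropic form over $K$, which we denote by $q_U$. If $u_1,\dots,u_m$ is a basis of $U$, then $q_U \simeq \form{u_1^p,\dots,u_m^p}$.

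\begin{lemma}[{cf. \cite[Props. 4.6 and 6.4]{Hof04}}] \label{LemSubfields}
In this situation:
\begin{enumerate}
\item If $G$ is a field between $K$ and $L$, then $[G:K] = p^t$ for some $t \geq 0$, and $q_G$ is a $t$-fold quasi-Pfister $p$-form.
\item The set $G = \{\gamma \in L \mid \gamma U \subseteq U\}$ is such a field, and $q_G$ divides $q_U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $G = K(\gamma_1,\dots,\gamma_t)$ with $t$ minimal. Each $\gamma_i$ has degree $p$ over $K(\gamma_1,\dots,\gamma_{i-1})$, so the monomials in the $\gamma_i$ with all exponents less than $p$ form a $K$-basis of $G$. Hence $q_G \simeq \pfister{\gamma_1^p,\dots,\gamma_t^p}$.

(2) The set $G$ is a finite-dimensional $K$-subalgebra of $L$, hence a field, and $U$ is a vector space over $G$. A $G$-basis $u_1,\dots,u_m$ of $U$ gives $q_U \simeq q_G \otimes \form{u_1^p,\dots,u_m^p}$.
\end{proof}

\subsection{The function field} \label{Functionfield}
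Let $\phi = \form{1,a_1,\dots,a_n}$ be an anisotropic form over $F$, with $n \geq 1$. Put $\alpha_0 = 1$ and $\alpha_i = \sqrt[p]{a_i}$ for $i \geq 1$, and let
\[
E = F(\alpha_1,\dots,\alpha_n), \qquad V = F\alpha_0 + \dots + F\alpha_n \subseteq E.
\]
Anisotropy means that $\alpha_0,\dots,\alpha_n$ are linearly independent over $F$. Thus $\phi \simeq q_V$ is a subform of the quasi-Pfister $p$-form $q_E$ over $F$.

Let $T = (T_1,\dots,T_n)$ be variables, and set
\[
\ell = 1 + \sum_{j=1}^n \alpha_jT_j \in E[T], \qquad f = \ell^p = \phi(1,T_1,\dots,T_n) \in F[T].
\]
Let $L$ be the fraction field of $E[T]/(\ell)$. We write $\ol{g}$ for the image in $L$ of $g \in E[T]$, and put $x_j = \ol{T_j}$. Finally, let
\begin{gather*}
K = F(x_1,\dots,x_n) \subseteq L, \qquad U = K\alpha_0 + \dots + K\alpha_n \subseteq L, \\
W = \{ (y_0,\dots,y_n) \in K^{n+1} \mid \alpha_0y_0 + \dots + \alpha_ny_n = 0 \}.
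\end{gather*}
We have $L = K(\alpha_1,\dots,\alpha_n)$, so \S\ref{Subfields} applies to $L/K$. Since $1 = -\sum_j x_j\alpha_j$ in $L$, we also have
\begin{equation} \label{eqSpan}
1 \in U = K\alpha_1 + \dots + K\alpha_n.
\end{equation}

\begin{lemma} \label{LemFunctionfield}
With this notation:
\begin{enumerate}
\item $K$ is $F$-isomorphic to $F(\phi)$.
\item $\dim_K W = \witti{1}{\phi}$ and $q_U \simeq \phi_1$.
\item If $U = L$, then $\phi$ is a quasi-Pfister $p$-neighbour.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A proper nonconstant factor of $f$ in $E[T]$, scaled to have constant term $1$, equals $\ell^k$ with $0<k<p$. Its coefficient of $T_1$ is $k\alpha_1 \notin F$. So $f$ is irreducible in $F[T]$. If $h \in F[T]$ and $h = \ell g$ with $g \in E[T]$, then $h^p = fg^p$ with $g^p \in F[T]$, and so $f$ divides $h$ in $F[T]$. The kernel of $F[T] \to L$ is therefore $(f)$, and $K$ is the fraction field of $F[T]/(f)$, which is $F(\phi)$.

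(2) The surjection $K^{n+1} \to U$, $y \mapsto \sum \alpha_iy_i$, has kernel $W$, and $\phi_K(y) = (\sum \alpha_iy_i)^p$.

(3) Solving $\ell=0$ for $T_1$, we see that $L$ is the rational function field $E(x_2,\dots,x_n)$. It thus has degree $[E:F]$ over $K_0 = F(x_2,\dots,x_n)$. As $K = K_0(x_1)$ and $x_1^p \in K_0$, we get $[E:F] \leq p[L:K]$. If $U = L$, then $[L:K] \leq n$ by \eqref{eqSpan}, so $\dim q_E \leq pn < p \dim \phi$.
\end{proof}

\section{Main theorem} \label{Proof}

Multiplying $\phi$ by a nonzero scalar affects neither the hypotheses nor the conclusion of Theorem \ref{Maintheorem}. We may therefore assume that we are in the situation of \S\ref{Functionfield}. Let $V[T] = \sum_i \alpha_iF[T]$ be the set of polynomials with coefficients in $V$. The first lemma turns isotropic vectors into elements of $V[T]$.

\begin{lemma} \label{LemLift}
Let $h_0,\dots,h_n \in F[T]$, and put $P = \sum_i \alpha_ih_i$ and $w = (\ol{h_0},\dots,\ol{h_n})$. Then, in $E[T]$:
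\begin{enumerate}
\item $\ell$ divides $P$ if and only if $w \in W$.
\item $\ell^p$ divides $P$ only if $w = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both conditions in (1) say that $\ol{P} = 0$. For (2), extend $\alpha_0,\dots,\alpha_n$ to a basis of $E$ over $F$. This is also a basis of $E[T]$ over $F[T]$. If $\ell^p = f \in F[T]$ divides $P$, then it divides each coordinate $h_i$ of $P$.
\end{proof}

The second lemma is the main step.

\begin{lemma} \label{LemDerivative}
Let $g \in E[T]$ and $1 \leq k < p$. If $\ell^kg \in V[T]$, then
\[
\ol{g}\,u_1 \cdots u_k \in U \quad \text{for all } u_1,\dots,u_k \in U.
\]
\end{lemma}

\begin{proof}
Let $\partial_j = \partial/\partial T_j$. Since $\partial_j \ell = \alpha_j$, we have $\partial_j(\ell^kg) = \ell^{k-1}(k\alpha_jg + \ell\,\partial_jg)$. Applying this rule $k$ times, we find that
\[
\partial_{j_1} \cdots \partial_{j_k}(\ell^kg) \equiv k!\,\alpha_{j_1} \cdots \alpha_{j_k}\,g \pmod{\ell}
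\]
for all $j_1,\dots,j_k \in \{1,\dots,n\}$, distinct or not. The left side still has coefficients in $V$, so its image in $L$ lies in $U$. As $k! \neq 0$ in $F$, we get $\ol{g}\,\alpha_{j_1} \cdots \alpha_{j_k} \in U$. The lemma now follows from \eqref{eqSpan} by multilinearity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Maintheorem}]
Let $r = \witti{1}{\phi}$ and $G = \{\gamma \in L \mid \gamma U \subseteq U\}$. By Lemmas \ref{LemSubfields} and \ref{LemFunctionfield}, $\phi_1$ is divisible by a $t$-fold quasi-Pfister $p$-form, where $p^t = [G:K]$. It suffices to find $r$ elements of $G$ that are linearly independent over $K$. Indeed, we then have $t \geq s$, and can keep the first $s$ of the $t$ factors.

Choose a basis $w_1,\dots,w_r$ of $W$. After clearing denominators, we may write $w_m = (\ol{h_{m0}},\dots,\ol{h_{mn}})$ with $h_{mi} \in F[T]$. By Lemma \ref{LemLift}\,(1), there are $g_m \in E[T]$ with
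\[
\sum_{i=0}^n \alpha_ih_{mi} = \ell g_m \qquad (1 \leq m \leq r).
\]
By Lemma \ref{LemDerivative} with $k=1$, the elements $\ol{g_1},\dots,\ol{g_r}$ lie in $G$.

Suppose that they are linearly dependent. Clearing denominators again, we have $\sum_m \ol{c_m}\,\ol{g_m} = 0$, where $c_m \in F[T]$ and the $\ol{c_m}$ are not all zero. The polynomial
\[
P = \sum_i \alpha_i \sum_m c_mh_{mi} = \ell \sum_m c_mg_m \in V[T]
\]
is then divisible by $\ell^2$. By Lemma \ref{LemLift}\,(2), it is not divisible by $\ell^p$, because $\sum_m \ol{c_m}w_m \neq 0$. If $p=2$, this is a contradiction, and we are done.

If $p>2$, we have $P = \ell^kg$ with $2 \leq k < p$ and $\ol{g} \neq 0$. Since $1 \in U$, Lemma \ref{LemDerivative} gives $\ol{g}uv \in U$ for all $u,v \in U$. Taking $v=1$ and comparing dimensions, we get $\ol{g}U = U$. Cancelling $\ol{g}$, we conclude that $uv \in U$ for all $u,v \in U$. So $U$ is a $K$-subalgebra of $L$ containing all the $\alpha_i$, that is, $U = L$. By Lemma \ref{LemFunctionfield}\,(3), $\phi$ is a quasi-Pfister $p$-neighbour, contrary to assumption.
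\end{proof}

\begin{remark}
The exception for $p>2$ is already visible for an anisotropic form $\phi = \pfister{a}$. Here $\dim \phi_1 = 1$ and $\witti{1}{\phi} = p-1$, so the conclusion of the theorem fails. Correspondingly, $V = E$, and $V[T]$ contains $\ell^2$, which is not divisible by $\ell^p$.
\end{remark}

\section{A further application of the method} \label{Application}

The polynomial that we differentiate may equally well come from an isotropic vector of a second form. This recovers the following results. Part (2) is \cite[Thm. 6.6]{Scu20}. For $p=2$, the inequality in part (1) is the quasilinear case of \cite[Thm. 5.2]{Tot08}; for general $p$, see \cite{Scu13}.

\begin{proposition}
Let $\phi$ and $\psi$ be anisotropic forms of dimension $\geq 2$ over $F$, and suppose that $r = \witti{0}{\psi_{F(\phi)}}$ is positive.
\begin{enumerate}
\item $\phi_1$ is similar to a subform of $(\psi_{F(\phi)})_\an$. Hence $r \leq \dim \psi - \dim \phi + \witti{1}{\phi}$.
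\item If $p=2$, then $(\tau \otimes \phi_1)_\an$ is a subform of $(\psi_{F(\phi)})_\an$ for some anisotropic form $\tau$ of dimension $r$ over $F(\phi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
After scaling $\phi$, we may keep the notation of \S\ref{Functionfield}. Write $\psi = \form{b_1,\dots,b_d}$, and put $\beta_i = \sqrt[p]{b_i}$ and $E' = E(\beta_1,\dots,\beta_d)$. Let $L' \supseteq L$ be the fraction field of $E'[T]/(\ell)$. Define $V'$, $U'$ and $W'$ like $V$, $U$ and $W$, with the $\beta_i$ in place of the $\alpha_i$, leaving $\ell$ and $K$ unchanged. As before, $\dim_K W' = r$ and $q_{U'} \simeq (\psi_K)_\an$.

Since the $\beta_i$ are linearly independent over $F$, Lemma \ref{LemLift} holds for $\sum \beta_ih_i$ and $W'$, with the same proof. Since the $\partial_j$ preserve $V'[T]$, the proof of Lemma \ref{LemDerivative}, with $u_2 = \dots = u_k = 1$, shows that
\begin{equation} \label{eqSecondform}
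\ol{g}\,U \subseteq U' \quad \text{whenever } g \in E'[T],\ 1 \leq k<p \text{ and } \ell^kg \in V'[T].
\end{equation}

(1) After clearing denominators, a nonzero vector of $W'$ gives an element of $V'[T]$ that is divisible by $\ell$ but not by $\ell^p$. Write it as $\ell^kg$ with $1 \leq k<p$ and $\ol{g} \neq 0$. By \eqref{eqSecondform}, the form $\ol{g}^{\,p}q_U \simeq q_{\ol{g}U}$ is a subform of $q_{U'}$.

(2) In the same way, a basis of $W'$ gives elements $\ell g_1,\dots,\ell g_r$ of $V'[T]$. The $\ol{g_m}$ are linearly independent over $K$: as in \S\ref{Proof}, a relation would give a polynomial divisible by $\ell^2$ but not by $\ell^p$. Let $C$ be their $K$-span, and put $\tau = q_C$. By \eqref{eqSecondform}, multiplication maps $C \otimes_K U$ into $U'$, and this map pulls $q_{U'}$ back to $\tau \otimes q_U$. As $q_{U'}$ is anisotropic, its restriction to the image is $(\tau \otimes q_U)_\an$.
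\end{proof}

\end{document}
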